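# A short proof of the $r$-matrix bracket for the hyperbolic $BC_n$ Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pusztai obtained a dynamical $r$-matrix for the hyperbolic $BC_n$ Sutherland model with three independent couplings by symplectic reduction. We prove his theorem, for the same Lax matrix and the same $r$-matrix, in about a page of linear algebra. We split $\mathfrak{gl}_{2n}(\mathbb C)$ into three subalgebras, on each of which the Lax matrix annihilates commutators. The reflection attached to this splitting is an $r$-matrix. There are two such splittings, and Pusztai's $r$-matrix is the average of the two reflections.

## 1. The theorem

The phase space is $\{(q,p)\in\mathbb R^n\times\mathbb R^n: q_1>\dots>q_n>0\}$, with the canonical bracket $\{q_a,p_b\}=\delta_{ab}$. Let $N=2n$ and fix constants $\mu,\nu,\kappa$. The Lax matrix of [8, 9] is

$$
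L=\begin{pmatrix}\mathcal A&\mathcal B\\-\mathcal B&-\mathcal A\end{pmatrix}-i\kappa C,
\qquad
C=\begin{pmatrix}0&\mathbf 1_n\\ \mathbf 1_n&0\end{pmatrix},
$$

where, for $a\ne b$,

$$
\mathcal A_{aa}=p_a,\quad
\mathcal A_{ab}=\frac{-i\mu}{\sinh(q_a-q_b)},\quad
\mathcal B_{aa}=i\,\frac{\nu+\kappa\cosh 2q_a}{\sinh 2q_a},\quad
\mathcal B_{ab}=\frac{i\mu}{\sinh(q_a+q_b)}.
$$

The function $\mathcal H=\frac14\operatorname{tr}L^2$ is the $BC_n$ Sutherland Hamiltonian with couplings $g^2=\mu^2$, $g_1^2=\frac12\nu\kappa$ and $g_2^2=\frac12(\nu-\kappa)^2$.

Indices $j,k$ run over $1,\dots,N$, and $\bar j=j\pm n$ is taken in the same range. The matrix units are $e_{jk}$. Put

$$
(x_1,\dots,x_N)=(q,-q),\qquad x_{jk}=x_j-x_k,\qquad Q=\operatorname{diag}(x_1,\dots,x_N).
$$

Then $x_{jk}\neq0$ for $j\ne k$. Let $E$ be the column vector with $E_a=1$ and $E_{\bar a}=-1$ for $a\le n$. As usual, $L_1=L\otimes\mathbf 1$, $L_2=\mathbf 1\otimes L$, and $r_{21}$ is $r_{12}$ with its tensor factors exchanged.

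**Theorem** (Pusztai [9, Theorem 4]). *For every $n\ge1$ and all $\mu,\nu,\kappa$,*

$$
\{L_1,L_2\}=[r_{12},L_1]-[r_{21},L_2],\tag{1}
$$

*where*

$$
r_{12}=\sum_{j,k}e_{jk}\otimes e_{\bar k\bar j}
+\sum_{j\ne k}\frac{\cosh(x_{jk})\,e_{jk}-\frac12E_jE_k(e_{jj}+e_{kk})}{\sinh x_{jk}}
\otimes(e_{kj}-e_{\bar k\bar j}).\tag{2}
$$

In [9] this tensor is displayed both in a root basis of $\mathfrak u(n,n)$ and in matrix units. Formula (2) is the second form, with the blocks collected. For completeness, Section 4 checks that the two forms agree.

## 2. Previous proofs, and what is new

Avan and Talon [3] found the $r$-matrix in type $A$ by solving (1) in components. Avan, Babelon and Talon [2] used Hamiltonian reduction to treat the $C_n$ model, which is the case $\kappa=0$. Forger and Winterhalder [7] verified such brackets root by root, using functional equations and combinatorial identities. Their $BC_n$ result requires a relation among the three couplings. Fehér and Pusztai [6] derived the model with three independent couplings by reduction.

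To my knowledge, the only previous proof of the theorem above is the one in [9]. It has the following parts.

- The phase space is identified with a symplectic quotient of $T^*U(n,n)\times\mathcal O$, where $\mathcal O$ is a coadjoint orbit.
- Local sections of two principal bundles are chosen and differentiated.
- These sections are used to extend $L$ off the constraint surface.
- The gauge transformation formula for $r$-matrices is evaluated term by term.

The proof below needs none of these parts and quotes no outside result. It also avoids the component check of (1), with its case distinctions and addition formulas. The new observation is that the operator defined by (2) is the average of two reflections, each of which is an $r$-matrix for a formal reason. The argument produces formula (2), and it works for all complex $\mu,\nu,\kappa$. As a by-product, each reflection satisfies a closed dynamical Yang–Baxter equation (Section 5).

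Several ingredients are borrowed. The identities (6) below are the momentum map constraints of [6, 8]; here they are read off from the entries of $L$. Taking a difference of projections as an $r$-matrix is the Adler–Kostant–Symes idea, in the form given in [10]. Our splitting is analogous to the Iwasawa splitting used for the Toda chain in [2, §3.4]. The Frobenius Lie algebra of matrices annihilating a fixed vector is familiar in type $A$ [1, 5]. The general form (1) is from [4].

## 3. Proof of the theorem

All matrices are complex $N\times N$ matrices. Write

$$
\ell(X)=\operatorname{tr}(LX),\qquad X_\pm=\tfrac12(X\pm CXC).
$$

Thus $(X_\pm)_{jk}=\frac12(X_{jk}\pm X_{\bar j\bar k})$. The operator $RX=\operatorname{tr}_2\big(r_{12}(\mathbf 1\otimes X)\big)$ attached to (2) is

$$
RX=CXC+2\sum_{j\ne k}(X_-)_{jk}\,
\frac{\cosh(x_{jk})\,e_{jk}-\frac12E_jE_k(e_{jj}+e_{kk})}{\sinh x_{jk}}.\tag{3}
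$$

Multiplying (1) by $X\otimes X'$ and taking the trace, we see that (1) is equivalent to

$$
\{\ell(X),\ell(X')\}=\ell\big([RX,X']+[X,RX']\big)
\quad\text{for all constant }X,X'.\tag{4}
$$

### Step 1. Three subalgebras

Let

$$
\mathfrak k=\{K: CK=KC\},\qquad
\mathfrak a=\{\operatorname{diag}(h,-h):h\in\mathbb C^n\}.
$$

Let $\mathfrak s$ be either of the two Lie algebras

$$
\mathfrak s^{\rm row}=\{A\in\mathfrak k: AE=0\},\qquad
\mathfrak s^{\rm col}=\{A\in\mathfrak k: E^TA=0\},
$$

and put $\mathfrak s_q=e^{-Q}\mathfrak s\,e^{Q}$.

Since $x_{\bar j\bar k}=-x_{jk}$, every matrix $X$ satisfies

$$
\big((e^QXe^{-Q})_\pm\big)_{jk}=\cosh(x_{jk})\,(X_\pm)_{jk}+\sinh(x_{jk})\,(X_\mp)_{jk}.\tag{5}
$$

The block matrix in the definition of $L$ is $L_-$. Its off-diagonal entries are

$$
(L_-)_{j\bar j}=i\,\frac{\nu+\kappa\cosh x_{j\bar j}}{\sinh x_{j\bar j}},
\qquad
(L_-)_{jk}=\frac{-i\mu E_jE_k}{\sinh x_{jk}}\quad(k\ne j,\bar j).
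$$

By (5), the $(j,k)$ entry of $(e^QLe^{-Q})_+$ is $0$ for $k=j$, is $i\nu$ for $k=\bar j$, and is $-i\mu E_jE_k$ otherwise. So we have two constant matrices:

$$
L_+=-i\kappa C,\qquad
(e^QLe^{-Q})_+=\Lambda:=i\mu(\mathbf 1-EE^T)+i(\nu-\mu)C.\tag{6}
$$

For $K\in\mathfrak k$ we have $\operatorname{tr}(XK)=\operatorname{tr}(X_+K)$. Hence

$$
\ell(K)=-i\kappa\operatorname{tr}(CK),\qquad
\ell(e^{-Q}Ae^Q)=\operatorname{tr}(\Lambda A)
\qquad(K,A\in\mathfrak k).\tag{7}
$$

The matrices $\mathbf 1$ and $C$ commute with $\mathfrak k$, so their trace pairing with $[\mathfrak k,\mathfrak k]$ is zero. Also $\operatorname{tr}(EE^TA)=E^TAE=0$ for $A\in\mathfrak s$. Therefore

$$
\ell([\mathfrak k,\mathfrak k])=0,\qquad
\ell([\mathfrak s_q,\mathfrak s_q])=0,\qquad
[\mathfrak a,\mathfrak a]=0.\tag{8}
$$

### Step 2. The bracket

Fix a point $(q,p)$, at which all brackets will be evaluated. Suppose that

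$$
X=K+H+S,\qquad X'=K'+H'+S',
$$

with $K,K'\in\mathfrak k$, $H,H'\in\mathfrak a$ and $S,S'\in\mathfrak s_q$. Regard these six matrices as constants. Write $H=\operatorname{diag}(h,-h)$, $S=e^{-Q}Ae^Q$ and $\partial_H=\sum_a h_a\,\partial/\partial q_a$, and similarly with primes. As functions on phase space:

- $\ell(K)$ is constant, by (7);
- $\ell(H)=2\sum_a h_ap_a$;
- $\ell(S)$ does not depend on $p$, because the coefficient of $p_a$ is $S_{aa}-S_{\bar a\bar a}=A_{aa}-A_{\bar a\bar a}=0$.

Consequently

$$
\{\ell(X),\ell(X')\}=\{\ell(S),\ell(H')\}+\{\ell(H),\ell(S')\}.
$$

Applying $\partial_{H'}$ to the second identity in (7), with $A$ fixed, gives $\operatorname{tr}\big((\partial_{H'}L)S\big)+\ell([S,H'])=0$. Hence

$$
\{\ell(S),\ell(H')\}=2\operatorname{tr}\big((\partial_{H'}L)S\big)=-2\ell([S,H']).
$$

By antisymmetry, $\{\ell(H),\ell(S')\}=-2\ell([H,S'])$. Put $M=H+S$ and $M'=H'+S'$. Adding terms that vanish by (8), we obtain

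$$
\begin{aligned}
\{\ell(X),\ell(X')\}&=2\ell([K,K'])-2\ell([M,M'])\\
&=\ell\big([K-M,\,X']+[X,\,K'-M']\big).
\end{aligned}\tag{9}
$$

This is (4) for the map $X\mapsto K-H-S$. It remains to decompose an arbitrary matrix and compute this map.

### Step 3. The decomposition

Take $\mathfrak s=\mathfrak s^{\rm row}$. Given $X$, let $H\in\mathfrak a$ be the diagonal part of $X_-$, and set

$$
A=-\sum_{j\ne k}\frac{(X_-)_{jk}}{\sinh x_{jk}}\,\big(e_{jk}-E_jE_k\,e_{jj}\big),
\qquad S=e^{-Q}Ae^Q.\tag{10}
$$

Each summand of $A$ annihilates $E$. The substitution $(j,k)\mapsto(\bar j,\bar k)$ preserves both the fraction and $E_jE_k$, so $CAC=A$. Thus $A\in\mathfrak s^{\rm row}$.

By (5) with $Q$ replaced by $-Q$,

$$
(S_+)_{jk}=\cosh(x_{jk})A_{jk},\qquad (S_-)_{jk}=-\sinh(x_{jk})A_{jk}.
$$

The second formula says that $S_-=X_--H$. So $K:=X-H-S=X_+-S_+$ lies in $\mathfrak k$, and we have the required decomposition. Moreover $K-H-S=2K-X=CXC-2S_+$. By the formula for $S_+$, this equals

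$$
R^{\rm row}X:=CXC+2\sum_{j\ne k}(X_-)_{jk}\,
\frac{\cosh(x_{jk})\,e_{jk}-E_jE_k\,e_{jj}}{\sinh x_{jk}}.\tag{11}
$$

By (9), the operator $R^{\rm row}$ satisfies (4).

Now replace $e_{jj}$ by $e_{kk}$ in (10). Since $E^T(e_{jk}-E_jE_ke_{kk})=0$, the new $A$ lies in $\mathfrak s^{\rm col}$. The same argument shows that (4) holds for the operator $R^{\rm col}$, defined by (11) with $e_{kk}$ in place of $e_{jj}$.

The right side of (4) is linear in $R$, so (4) also holds for $\frac12(R^{\rm row}+R^{\rm col})$. This average is the operator (3). $\qquad\blacksquare$

## 4. The root-basis form

This section only translates notation. Label the positive roots $\alpha=e_a-e_b$, $e_a+e_b$ (for $a<b$) and $2e_a$ by the pairs $(j,k)=(a,b)$, $(a,\bar b)$ and $(a,\bar a)$ respectively. Then $\alpha(q)=x_{jk}$. Let $t_\alpha=1/\sqrt2$ for $\alpha=2e_a$, and $t_\alpha=1$ otherwise. The matrices used in [9] are

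$$
D_a^+=i\sqrt2\,(e_{aa})_+,\qquad D_a^-=\sqrt2\,(e_{aa})_-,\qquad Z_\alpha=i\,t_\alpha(e_{jj}+e_{kk})_+,
$$

$$
X_\alpha^{\pm,\mathrm r}=E_jE_k\,(e_{jk}\mp e_{kj})_\pm,\qquad
X_\alpha^{\pm,\mathrm i}=i\,t_\alpha E_jE_k\,(e_{jk}\pm e_{kj})_\pm .
$$

The matrices $X^{\pm,\mathrm r}_{2e_a}$ vanish and are omitted. The $D$'s and $X$'s form a basis $\{T\}$ of $\mathfrak u(n,n)$ that is orthogonal for the trace form, with $\operatorname{tr}T^2=\mp1$ when $T$ has superscript $\pm$. Theorem 4 of [9] is stated for the tensor

$$
2\sum_{\alpha,\epsilon}\coth(\alpha(q))\,X_\alpha^{+,\epsilon}\otimes X_\alpha^{-,\epsilon}
-2\sum_\alpha\frac{Z_\alpha\otimes X_\alpha^{-,\mathrm i}}{\sinh\alpha(q)}
-\sum_TT\otimes T.\tag{12}
$$

As an operator, the last term sends each basis vector $T$ to $\pm T=CTC$. This is the first term of (3). The other two terms together act by

$$
X_\alpha^{-,\mathrm r}\mapsto2\coth(\alpha(q))X_\alpha^{+,\mathrm r},\qquad
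X_\alpha^{-,\mathrm i}\mapsto2\coth(\alpha(q))X_\alpha^{+,\mathrm i}-\frac{2Z_\alpha}{\sinh\alpha(q)},\tag{13}
$$

and annihilate $D_a^\pm$ and $X_\alpha^{+,\epsilon}$. The second term of (3) also annihilates $D_a^\pm$ and $X_\alpha^{+,\epsilon}$, and it sends

$$
(e_{jk})_-\mapsto 2\coth(x_{jk})\,(e_{jk})_+-\frac{E_jE_k}{\sinh x_{jk}}\,(e_{jj}+e_{kk})_+ .
$$

Adding and subtracting the same formula with $j$ and $k$ exchanged gives (13). So (2) equals (12).

Finally, $\mathfrak u(n,n)$ is a real form of $\mathfrak{gl}_N(\mathbb C)$. For real $\mu,\nu,\kappa$, identity (1) is therefore exactly the identity in $\mathfrak u(n,n)\otimes_{\mathbb R}\mathfrak u(n,n)$ asserted in [9].

## 5. Two by-products

Neither of these is needed for the theorem.

**A Yang–Baxter equation.** The sum $\mathfrak{gl}_N(\mathbb C)=\mathfrak k+\mathfrak a+\mathfrak s_q$ is direct. Indeed, suppose $K+H+e^{-Q}Ae^Q=0$. Taking the minus part shows that $H=0$ and that $A$ is diagonal, and a diagonal element of $\mathfrak s$ is zero. Thus $R^{\rm row}$ and $R^{\rm col}$ are the reflections equal to $+1$ on $\mathfrak k$ and to $-1$ on $\mathfrak a\oplus\mathfrak s_q$.

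These subalgebras do not involve $\mu,\nu,\kappa$, which explains why $r_{12}$ is independent of the couplings. Pusztai [9, §4] suggested that this independence points to a Yang–Baxter-type structure. For each of the two reflections, such an equation follows at once.

**Proposition.** *Let $\rho$ be $R^{\rm row}$ or $R^{\rm col}$. Let $H,H'$ be the diagonal parts of $X_-,X'_-$. Then*

$$
[\rho X,\rho X']-\rho\big([\rho X,X']+[X,\rho X']\big)+[X,X']
=2(\partial_H\rho)X'-2(\partial_{H'}\rho)X.
$$

*Proof.* In the notation of Step 2, the left side is

$$
2(1-\rho)[K,K']+2(1+\rho)[M,M']=2(1+\rho)\big([H,S']-[H',S]\big),
$$

because $\mathfrak k$, $\mathfrak a$ and $\mathfrak s_q$ are subalgebras. The restriction of $\rho$ to $\mathfrak k\oplus\mathfrak a$ is independent of $q$, so $(\partial_H\rho)X'=(\partial_H\rho)S'$. Differentiating $(1+\rho)(e^{-Q}A'e^Q)=0$ gives $(\partial_H\rho)S'=(1+\rho)[H,S']$. In the same way $(\partial_{H'}\rho)X=(1+\rho)[H',S]$. $\qquad\blacksquare$

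**The Lax equation.** Since $d\mathcal H=\frac12\operatorname{tr}(L\,dL)$, identity (4) gives

$$
\{L,\mathcal H\}=[B,L],\qquad B=\tfrac12(L+RL).
$$

This is the Lax pair of [9]. Wherever the differential of $(q,p)\mapsto L$ is injective, $\dot L=[B,L]$ is therefore equivalent to Hamilton's equations. For $n\ge2$ and $\mu\ne0$ the differential is injective everywhere, because the entries of $dL$ determine all $dp_a$ and $dq_a\pm dq_b$. For $n=1$ it is injective exactly where $\nu\cosh2q_1+\kappa\ne0$.
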